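\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title{The $n\times 1$ Converse Theorem over Finite Fields in Unbounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gamma factors, Gauss sums, Stickelberger's theorem, Dirichlet characters}

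\begin{document}

\begin{abstract}
We study the $n\times1$ Local Converse Theorem for cuspidal representations of $\GL_n(\BF_q)$ with a given central character, with no upper bound on $n$. Let $q$ be a prime larger than $79$ or a prime power larger than $10^4$. We show that the theorem holds unless $\ell-1$ divides $2n$ for some prime $\ell\ge\sqrt{q/2}$. Thus it holds for a set of ranks whose lower density tends to $1$ with $q$.

For odd $n$ and non-square $q$ we determine all pairs of representations for which it fails. In particular, for a prime $p>31$ and odd $n$, it holds for $\GL_n(\BF_p)$ if $n\le(p-3)^3/8$ or if $n$ has at most two distinct prime divisors. We give counterexamples for $\GL_{1305}(\BF_5)$ and $\GL_{420}(\BF_{211})$. The positive results extend to level zero supercuspidal representations.
\end{abstract}

\maketitle

\section{Motivation}

Let $F$ be a $p$-adic field or a finite field. The twisted gamma factors of an irreducible cuspidal representation $\pi$ of $\GL_n(F)$ were introduced by Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} in the first case and by Roditty \cite{Ro} in the second. Together with the central character, the twists by generic representations of $\GL_m(F)$ with $m\le[\frac n2]$ determine $\pi$. This is a theorem of Nien \cite{Ni14} over finite fields, and of Jacquet--Liu \cite{JL} and Chai \cite{Ch} over $p$-adic fields. Nien and Zhang \cite{NZ} began the study of what remains true over $\BF_q$ for $m=1$.

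\begin{ques}\label{Q}
For which $n$ and $q$ is a cuspidal representation of $\GL_n(\BF_q)$ determined by its central character and its $n\times1$ gamma factors? When it is not, which representations share these invariants?
\end{ques}

The main theorem of Nien and Zhang \cite[Theorem 2.3]{NZ} gives a positive answer when $q$ is prime and $n\le5$. In the appendix of that paper, Yun used Kloosterman sheaves to treat all generic representations in the range $n<\frac{q-1}{2\sqrt q}+1$. Nien and Zhang also settled the case where $q=2$ and $2^n-1$ is prime, found counterexamples for $q=3$ and even $n$, and conjectured a positive answer for prime $n$. Recently Adrian, Diamond, Kramer and Tam \cite[\S3]{ADKT} settled the case where $q$ and $(q^n-1)/(q-1)$ are both prime.

In all these positive results $n$ is either small or prime. The present paper treats Question \ref{Q} for arbitrary $n$.

\section{Introduction}

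Throughout, $n\ge2$, $q=p^f$ with $p$ prime, and $N=q-1$. Two characters of $\BF_{q^n}^\times$ are {\bf equivalent} if they lie in one orbit of $\chi\mapsto\chi^q$, and $\chi$ is {\bf regular} if its orbit has $n$ elements. By Green \cite{Gr}, the classes of regular characters $\chi$ parametrize the irreducible cuspidal representations $\pi_\chi$ of $\GL_n(\BF_q)$. The central character of $\pi_\chi$ is $\chi|_{\BF_q^\times}$. Fix a nontrivial additive character $\psi$ of $\BF_q$.

\begin{defn}
Regular characters $\chi,\chi'$ are {\bf indistinguishable} if they agree on $\BF_q^\times$ and $\gamma(\pi_\chi\times\tau,\psi)=\gamma(\pi_{\chi'}\times\tau,\psi)$ for all characters $\tau$ of $\BF_q^\times$. The {\bf $n\times1$ Local Converse Theorem} for $\GL_n(\BF_q)$ is the assertion that indistinguishable characters are equivalent.
\end{defn}

For prime $q$, agreement on $\BF_q^\times$ follows from the equality of gamma factors \cite[Lemma 4.4]{NZ}, so this is exactly the assertion studied by Nien and Zhang. For other $q$ it must be imposed; see Remark \ref{rmk:central}.

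We need to exclude some small fields. Write $U(m)=(\BZ/m\BZ)^\times$ and
$$B=\{\pm p^j: j\in\BZ\}\subset U(N).$$
We say that an integer lies in $B$ if its class modulo $N$ does. For a prime $r\mid N$, let $d_r$ be the order of the decomposition group of $r$ in $U(N)/B=\mathrm{Gal}(\BQ(\mu_N)^B/\BQ)$.

\begin{defn}
Let $\delta=\sum 1/d_r$, summed over the odd primes $r$ dividing $\gcd(n,N)$. The pair $(n,q)$ is {\bf admissible} if $q\ge5$ and either
\begin{enumerate}
\item $n$ is odd and $\delta<1/2$; or
\item $n$ is even, $\delta<1/4$, and $d_2\ge4$ in case $q$ is odd.
\end{enumerate}
\end{defn}

For instance, $(n,q)$ is admissible if $q\ge5$ and $\gcd(n,q-1)=1$. The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:adm}
If $q$ is a prime larger than $79$ or a prime power larger than $10^4$, then $(n,q)$ is admissible for every $n$. If $q$ is a prime other than $2,3,7,11,13,31$, then $(n,q)$ is admissible for every odd $n$.
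\end{prop}

Call a squarefree integer $m>1$ prime to $p$ {\bf exceptional} if $m$ lies in $B$ and $q$ generates a subgroup of index at most $2$ in $U(m)$. Our first result holds in every rank.

\begin{thm}\label{thm:all}
Let $(n,q)$ be admissible, and let $\chi,\chi'$ be indistinguishable but inequivalent. Then one of the following holds.
\begin{itemize}
\item[(A)] The order of $\chi$ or of $\chi'$ has an exceptional divisor.
\item[(B)] There are distinct primes $\ell$ and $\ell'$, dividing the orders of $\chi$ and $\chi'$ respectively, such that $q$ is a primitive root modulo both, and $\ell\ell'$ or $\ell/\ell'$ lies in $B$.
\end{itemize}
\end{thm}

Both alternatives force a large prime to divide one of the orders. This provides a set $\Omega$ of the kind requested in \cite[Question 1.3]{NZ}.

\begin{cor}\label{cor:all}
Let $(n,q)$ be admissible. Let $\Omega$ be the set of regular characters whose order has no prime divisor $\ell\ge\sqrt{q/2}$ with $[U(\ell):\langle q\rangle]\le2$. Then indistinguishable elements of $\Omega$ are equivalent. In particular, the $n\times1$ Local Converse Theorem holds for $\GL_n(\BF_q)$ if
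$$q>2L(n)^2,\qquad\text{where } L(n)=\max\{\ell\text{ prime}:\ell-1\mid 2n\}.$$
The upper density of the set of $n$ for which it fails tends to $0$ as $q\to\infty$.
\end{cor}

In odd rank we answer Question \ref{Q} by a necessary and sufficient condition.

\begin{thm}\label{thm:odd}
Let $(n,q)$ be admissible, with $n$ odd and $q$ not a square. Let $\chi,\chi'$ be regular characters, and let $M$ be the least common multiple of $N$ and the order of $\chi$. Then $\chi$ and $\chi'$ are indistinguishable and inequivalent if and only if there are sets $\emptyset\ne J\subset K$ of primes dividing $M$ but not $N$, and signs $s_\ell=\pm1$ for $\ell\in K$, with the following properties. Write $M=M_0\prod_{\ell\in K}\ell^{a_\ell}$ with $M_0$ prime to every $\ell\in K$.
\begin{enumerate}
\item $n=n_0\prod_{\ell\in K}\bigl(\phi(\ell^{a_\ell})/2\bigr)$, where $n_0$ is the order of $q$ modulo $M_0$.
\item For each $\ell\in K$, $s_\ell\ell$ is congruent to a power of $p$ modulo $M_0$.
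\item For each $I\subset K$ with $|I\cap J|$ odd, there is $\ell\in K\setminus I$ such that
$$\prod_{r\in I}\leg{s_\ell\ell}{r}=s_\ell.$$
\item $\chi'$ is equivalent to $\chi^u$, where $u\equiv-1\pmod{\ell^{a_\ell}}$ for $\ell\in J$, and $u\equiv1$ modulo the remaining part of $M$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:odd}
Let $(n,q)$ be admissible, with $n$ odd or $q$ a square. Put $k=2$ if $q$ is a square and $k=3$ otherwise. If the $n\times1$ Local Converse Theorem fails for $\GL_n(\BF_q)$, then there are $k$ distinct primes $\ell>3$, different from $p$ and lying in $B$, such that the numbers $(\ell-1)/2$ are pairwise coprime divisors of $n$. Hence it holds if $n$ has fewer than $k$ distinct prime divisors, and also if
$$n\le\Bigl(\frac{q-2-q/p}{2}\Bigr)^k.$$
\end{cor}

For cuspidal representations, the last range has order $q^2$ or $q^3$, in place of the order $\sqrt q$ of Yun's range. Example \ref{ex:odd} shows that the number of primes cannot be raised above $k=3$.

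For even $n$, or square $q$, we obtain only necessary conditions for failure, and we do not know whether (B) can occur without (A). Proposition \ref{prop:even} shows that failures of type (A) exist in even rank, and it ties the exact list of such ranks to the Ailon--Rudnick problem.

The proofs expand Stickelberger's theorem in odd Dirichlet characters. This device is classical. Koblitz and Rohrlich \cite{KR} applied it to Fermat Jacobians, and we borrow from them the idea of counting the characters with a vanishing Euler factor. Aoki \cite{Ao} applied it to pure Gauss sums. The additional input here is that a cuspidal parameter is a single orbit of a \emph{cyclic} group. As a result, apart from the primes dividing $N$, at most two Euler factors have to be controlled at a time, however large $n$ is (Lemma \ref{lem:key}).

\section{Gamma factors and Dirichlet characters}

\subsection{Gauss sums}
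Fix a prime of $\overline\BQ$ above $p$, with valuation $\mathrm{val}$ normalized by $\mathrm{val}(p)=1$, and let $\omega$ be the corresponding Teichm\"uller character. Put $\Gamma[m]=\frac1m\BZ/\BZ$. For $x\in\Gamma[q^n-1]$ define
$$\chi_x=\omega^{(q^n-1)x},\qquad g(x)=-\sum_{a\in\BF_{q^n}^\times}\chi_x(a)^{-1}\psi(\Tr\, a).$$
The characters $\chi_\eta$ with $\eta\in\Gamma[N]$ are the composites of the norm with the characters $\tau$ of $\BF_q^\times$. Nien's formula (\cite{Ni17}, \cite[Theorem 3.7]{NZ}) reads
$$\gamma(\pi_{\chi_\alpha}\times\tau,\psi)=-(-q^{-1}\tau(-1))^{n-1}g(\alpha+\eta).$$
We transfer our terminology from $\chi_\alpha$ to $\alpha$. Thus regular elements $\alpha,\beta$ are indistinguishable if and only if
\begin{equation}\label{eq:ind}
\frac{q^n-1}{N}(\alpha-\beta)=0\quad\text{and}\quad g(\alpha+\eta)=g(\beta+\eta)\ \text{ for all }\eta\in\Gamma[N].
\end{equation}
Changing $\psi$ multiplies $g(x)$ by $\chi_x(a)$ for some $a\in\BF_q^\times$, which does not affect \eqref{eq:ind}. So we assume that $\psi$ factors through the trace to $\BF_p$.

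We use the following standard facts; see \cite[Chapters 1 and 11]{BEW}. One has $g(px)=g(x)$, $g(0)=1$, and
\begin{equation}\label{eq:refl}
|g(x)|^2=\chi_x(-1)g(x)g(-x)=q^n\qquad(x\ne0).
\end{equation}
For odd $k\mid q^n-1$, the Hasse--Davenport product formula is
\begin{equation}\label{eq:HD}
\prod_{j=0}^{k-1}g(x+j/k)=\chi_x(k)^k\,q^{n(k-1)/2}g(kx).
\end{equation}
For $t\in U(q^n-1)$, the automorphism $\sigma_t$ that fixes $\mu_p$ and raises $\mu_{q^n-1}$ to the power $t$ sends $g(x)$ to $g(tx)$. Finally, with $\{\cdot\}$ the fractional part, Stickelberger's theorem states that
\begin{equation}\label{eq:St}
\mathrm{val}\,g(x)=\sum_{i=0}^{nf-1}\{p^ix\}.
\end{equation}

\subsection{Fourier coefficients}
All Dirichlet characters, including products, are taken to be primitive. Thus $\theta(r)=0$ exactly when $\theta$ is ramified at the prime $r$. For $x=a/m$ in lowest terms, put
$$w_\theta(x)=\frac{\theta(a)}{\phi(m)}\prod_{r\mid m}(1-\bar\theta(r))$$
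if the conductor of $\theta$ divides $m$, and $w_\theta(x)=0$ otherwise.

Let $x_r$ be the $r$-primary component of $x\in\BQ/\BZ$. Write $\theta=\theta_r\theta^{(r)}$, where $\theta_r$ has $r$-power conductor and $\theta^{(r)}$ is unramified at $r$. The Chinese remainder theorem gives
\begin{equation}\label{eq:prod}
w_\theta(x)=\prod_r h_r(x_r).
\end{equation}
Here $h_r(z)=0$ unless the conductor of $\theta_r$ divides the order of $z$. When it does,
$$h_r(0)=1,\qquad h_r(b/r^k)=\frac{\theta_r(b)\,\theta^{(r)}(r)^k\,(1-\bar\theta(r))}{\phi(r^k)}\quad(k\ge1,\ r\nmid b).$$

Let $X(m)$ be the group of characters of conductor dividing $m$ with $\theta(q)=1$. To a regular $\alpha$ we attach the following data:
\begin{itemize}
\item $M$ is the least common multiple of $N$ and the order of $\alpha$;
\item $H=\langle q\rangle\subset U(M)$, a cyclic group of order $n$, so that $X(M)$ is dual to $U(M)/H$;
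\item $R$ is the set of primes dividing both $N$ and $M/N$;
\item $T$ is the set of primes dividing $M$ but not $N$;
\item $A$ is the set of odd $\theta\in X(M)$ with $\theta(p)=1$ and $\theta(r)\ne1$ for all $r\in R\cup T$.
\end{itemize}
The data attached to $\beta$ are written $M',H'$, and so on. The primes in $T$ are odd. Each $r\in R$ divides $n$, because $q=1+N$ has order $r$ modulo $rN$.

\begin{lem}\label{lem:w}
Let $\alpha,\beta$ be indistinguishable, and let $\theta$ be odd with $\theta(p)=1$. Then
\begin{equation}\label{eq:w}
w_\theta(\alpha+\eta)=w_\theta(\beta+\eta)\quad\text{for all }\eta\in\Gamma[N].
\end{equation}
The left side is nonzero for some $\eta$ if and only if $\theta\in A$. In particular $A=A'$.
\end{lem}

\begin{proof}
Both sides vanish unless the conductor of $\theta$ divides $q^n-1$. In that case the mean of $\bar\theta(t)\{tx\}$ over $t\in U(q^n-1)$ is $B_{1,\bar\theta}\,w_\theta(x)$, by the usual formula for imprimitive generalized Bernoulli numbers, and $B_{1,\bar\theta}\neq0$ because $\theta$ is odd \cite[Chapter 4]{Wa}. By \eqref{eq:St}, the mean of $\bar\theta(t)\,\mathrm{val}(\sigma_tg(x))$ is therefore $nfB_{1,\bar\theta}\,w_\theta(x)$. This proves \eqref{eq:w}.

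By \eqref{eq:prod}, the left side is nonzero for some $\eta$ if and only if no $h_r$ vanishes identically on $\alpha_r+\Gamma[r^e]$, where $r^e\|N$ and $e\ge0$. For $r\notin R\cup T$ this coset is $\Gamma[r^e]$, and the condition is that the conductor of $\theta_r$ divides $r^e$. For $r\in R\cup T$ all its elements have order equal to the $r$-part of $M$. The condition is then that the conductor of $\theta_r$ divides $M$ and $\theta(r)\ne1$.
\end{proof}

Let $\theta\in A$ and $r^e\|N$. Choose $\eta$ making \eqref{eq:w} nonzero, and vary $\eta_r$. We obtain $c\ne0$ such that
\begin{equation}\label{eq:loc}
h_r(\alpha_r+z)=c\,h_r(\beta_r+z)\quad\text{for all }z\in\Gamma[r^e].
\end{equation}

\begin{lem}\label{lem:small}
Let $\alpha,\beta$ be indistinguishable, with $A\ne\emptyset$. Then $R=R'$. If $r^e\|N$, $e\geq1$ and $r\notin R$, then either $\beta_r=\alpha_r$, or else $r=2$, $e\ge2$, $\beta_2=\alpha_2+\frac12$, and $h_2(z+\frac12)=-h_2(z)$ for all $z\in\Gamma[2^e]$ and all $\theta\in A$.
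\end{lem}

\begin{proof}
By symmetry the second assertion implies the first. Suppose $x=\beta_r-\alpha_r\ne0$, and let $\theta\in A$. Since $\alpha_r\in\Gamma[r^e]$, \eqref{eq:loc} says that $h_r(z)=c\,h_r(z+x)$ on $\Gamma[r^e]$.

Assume first that $\theta_r=1$, so that $h_r(z)$ depends only on the order of $z$. If $x\notin\Gamma[r^e]$, then $h_r$ is constant on $\Gamma[r^e]$. If $x\in\Gamma[r^e]$, then $h_r(jx)=c^{-j}$, so $h_r$ restricts to a character of $\langle x\rangle$. In both cases $\zeta=h_r(1/r)$ satisfies $\zeta^r=1$. Now $\theta(r)=1+(r-1)\zeta$ has absolute value $1$, so $\mathrm{Re}\,\zeta=(1-r)/2$. No $r$-th root of unity has this real part.

Hence $\theta_r$ has conductor $r^k$ with $1\le k\le e$. From $h_r(0)=0$ we get $h_r(x)=0$, so $x=j/r^k$ with $r^i\|j$ and $1\le i<k$. Taking $z=b/r^k$ with $r\nmid b$ gives $\theta_r(1+r^iy)=c^{-1}$ for all $y$ prime to $r$. If $r$ is odd, both $1+r^i$ and its square have this form. Then $\theta_r(1+r^i)=1$, contradicting $i<k$. If $r=2$, these elements form a coset of $1+2^{i+1}\BZ_2$. Thus $k=i+1$, $x=\frac12$ and $c=-1$.
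\end{proof}

\subsection{Lifts}
From now on $(n,q)$ is admissible. Since $q\ge5$, we have $B=\{\pm1\}\times\langle p\rangle$, with $p$ of order $f$. A {\bf lift} of $\theta\in X(M)$ is an odd character $\vt=\theta\lambda$ with $\vt(p)=1$, where the conductor of $\lambda$ divides $N$. As $\theta(p)^f=1$, lifts exist, and they form a coset of the dual group $Y$ of $U(N)/B$.

A lift has the same ramification as $\theta$ at the primes of $T$, and the same value at every $u\equiv1\pmod N$. Up to a nonzero constant, an evaluation $\vt\mapsto\vt(x)$, with $x$ prime to $N$ and to the conductor of $\theta$, is the character of $Y$ given by the class of $x$ in $U(N)/B$. In particular it has mean zero unless $x$ lies in $B$.

\begin{lem}\label{lem:lift}
Let $F$ be a nonzero function on the lifts of $\theta$ that is a linear combination of $k$ evaluations. Assume that $k\le2$, or that $k\le4$, $n$ is even and $2\notin R$. Then some lift $\vt$ satisfies $F(\vt)\ne0$ and $\vt(r)\ne1$ for all $r\in R$.
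\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and orthogonality, $\max|F|^2$ is at most $k$ times the mean of $|F|^2$. So $F\neq0$ on a proportion at least $1/k$ of the lifts. The lifts with $\vt(r)=1$, if there are any, form a coset of $\{\lambda\in Y:\lambda(r)=1\}$, which has index $d_r$ in $Y$. Admissibility gives $\sum_{r\in R}1/d_r<1/k$.
\end{proof}

\section{Main results}

For a set $I$ of odd primes, let $\ve_I$ be the product of the Legendre characters $\ve_\ell$ for $\ell\in I$.

\subsection{Comparison of two parameters}
Put
$$W=\{u\in U(M): u\equiv1\ (\mathrm{mod}\ N),\ \theta(u)=1\text{ for all }\theta\in A\}.$$
Then $H\subset W$. Consider the following condition on $\alpha$:
\begin{itemize}
\item[$(*)$] $A\ne\emptyset$, and every $u\in W$ with $u\equiv1\pmod\ell$ for all $\ell\in T$ lies in $H$.
\end{itemize}

\begin{prop}\label{prop:comp}
Let $\alpha,\beta$ be indistinguishable. Assume that both satisfy $(*)$ and that $T=T'$. Then $M=M'$, and there is $u\in U(M)$ with $u\equiv1\pmod N$ such that either
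\begin{itemize}
\item[(a)] $\beta=u\alpha$ and $u\in W$; or
\item[(b)] $4\mid N$, $M/N$ is odd, $\beta=u\alpha+\frac12$, and $\theta(u)=\theta(1+M/2)=-1$ for all $\theta\in A$.
\end{itemize}
\end{prop}

\begin{proof}
The integer $M_1=\gcd(M,M')$ has the same prime divisors as $M$, so the kernel of $U(M)\to U(M_1)$ has order $M/M_1$. This kernel is killed by $A=A'$, so it lies in $H$ by $(*)$. Hence $n$ is $M/M_1$ times the order of $q$ modulo $M_1$. The same holds for $M'$, so $M=M'$.

Choose $u\in U(M)$ with $\beta_r=u\alpha_r$ for $r\in R\cup T$, and with $u\equiv1$ modulo the $r$-part of $M$ for all other $r$. We claim that $u\equiv1\pmod N$. If not, there is $r\in R$ with $r^i\|u-1$, $r^e\|N$, $r^a\|M$ and $i<e<a$. Note that $a\ge3$ if $r=2$. For $\theta\in A$, compare \eqref{eq:loc} at $z=0$ and at $z=r^{a-1-i}u\alpha_r$. This gives
$$\theta_r(1+r^{a-1-i}u)=\theta_r(1+r^{a-1-i}).$$
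The quotient of the two arguments is congruent to $1$ modulo $r^{a-1}$ but not modulo $r^a$. So $\theta(1+M/r)=1$, and $(*)$ gives $1+M/r\in H$. Thus $1+M/r$ and $q^{n/r}$ generate the same subgroup of order $r$. It follows that $r^{a-1}\|q^{n/r}-1$, and so $r^a\|q^n-1$. The first condition in \eqref{eq:ind} now gives $(a-e)+i\ge a$, a contradiction.

By Lemma \ref{lem:small}, $\beta$ is $u\alpha$ or $u\alpha+\frac12$, and accordingly $w_\theta(\beta+\eta)=\pm\theta(u)w_\theta(\alpha+\eta)$ for $\theta\in A$. So \eqref{eq:w} gives $\theta(u)=1$ in the first case and $\theta(u)=-1$ in the second. In the second case, $z=2^{-e}$ in Lemma \ref{lem:small} gives $\theta(1+M/2)=-1$.
\end{proof}

\subsection{Case of arbitrary $n$}
If $m$ is odd and has $k$ prime divisors, then $X(m)$ contains at least $2^{k-1}$ characters $\ve_I$. Hence $|X(m)|\le2$ forces $k\le2$.

\begin{lem}\label{lem:key}
Assume that $M$ has no exceptional divisor. Let $u\in U(M)$ with $u\equiv1\pmod N$, and let $c\in\BC$. If $\theta(u)=c$ for all $\theta\in A$, then $c=1$ and $u\in H$. In particular $A\ne\emptyset$ and $W=H$.
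\end{lem}

\begin{proof}
If the conclusion fails, some $\theta\in X(M)$ has $\theta(u)\ne c$. Choose one for which the set $Z$ of primes of $T$ where $\theta$ is unramified is as small as possible. Put $m=\prod_{\ell\in Z}\ell$.

By minimality, every nontrivial $\xi\in X(m)$ satisfies $(\theta\xi)(u)=c$, that is, $\xi(u)=c/\theta(u)\ne1$. The quotient of two distinct nontrivial characters would violate this. So $|X(m)|\le2$, and $|Z|\le2$.

Suppose that $Z=\{\ell,\ell'\}$ has two elements. Then $\ve_\ell(q)$ and $\ve_{\ell'}(q)$ are not both $1$, so $n$ is even. We claim that $2\notin R$. Otherwise let $2^e\|N$ and take a character $\ve_0$ of conductor $2^{e+1}$, which divides $M$. Then $\ve_0(q)=-1$ and $\ve_0(u)=\pm1$. Some nonempty subproduct $\xi$ of $\ve_0\ve_\ell\ve_{\ell'}$ has $\xi(q)=\xi(u)=1$. As $\xi\ne\ve_0$, the character $\theta\xi$ contradicts minimality.

No divisor of $m$ larger than $1$ lies in $B$, since it would be exceptional. Hence $F(\vt)=\prod_{\ell\in Z}(1-\vt(\ell))$ has mean $1$ over the lifts of $\theta$. Lemma \ref{lem:lift} now gives a lift $\vt\in A$. But $\vt(u)=\theta(u)\ne c$, a contradiction.
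\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $\chi=\chi_\alpha$ and $\chi'=\chi_\beta$, and assume that (A) fails. Exceptional integers are prime to $N$, so Lemma \ref{lem:key} applies to $M$ and $M'$. It gives $(*)$, excludes case (b) of Proposition \ref{prop:comp}, and shows that $\alpha,\beta$ would be equivalent in case (a). Hence $T\ne T'$, and we may assume that there is $\ell\in T\setminus T'$.

Let $\ell^a\|M$. The characters in $A=A'$ are unramified at $\ell$, so the factor $U(\ell^a)$ of $U(M)$ lies in $W=H$. Thus $H=U(\ell^a)\times H_0$, and $H_0$ has odd order because $H$ is cyclic. So $q$ is a primitive root modulo $\ell$, $n$ is even, and $q$ has odd order modulo $M/\ell^a$. In particular $2\notin R=R'$ and $T\setminus T'=\{\ell\}$.

If $T'\subset T$, then $q$ would have odd order modulo $M'$, whereas this order is $n$. So by symmetry $T'\setminus T=\{\ell'\}$, and $q$ is a primitive root modulo $\ell'$. Neither $\ell$ nor $\ell'$ lies in $B$, because (A) fails.

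Let $\vt\in A$, and expand \eqref{eq:w} by \eqref{eq:prod}. Take $\eta_r=0$ for $r\in R$. For the other primes $r\mid N$, choose $\eta_r$ with $h_r(\alpha_r+\eta_r)\ne0$. By Lemma \ref{lem:small}, the factors at these other primes cancel, up to a sign independent of $\vt$. The nonzero factors $1-\bar\vt(r)$ for $r\in R\cup(T\cap T')$ cancel as well. What remains is
\begin{equation}\label{eq:four}
\vt(b)(1-\bar\vt(\ell))=C\,\vt(b')(1-\bar\vt(\ell')),
\end{equation}
where $b,b'\in U(MM')$ and $C\ne0$ do not depend on $\vt$.

Now $\ve_{T\cap T'}\in X(M)$. Let $\vt$ be a lift of it with $\vt(r)\ne1$ for all $r\in R$. If $\vt\notin A=A'$, then $\vt(\ell)=\vt(\ell')=1$, so \eqref{eq:four} holds in any case. By Lemma \ref{lem:lift}, it holds for all lifts. Linear independence of the characters of $Y$ gives $\{b,b/\ell\}=\{b',b'/\ell'\}$ in $U(N)/B$. This implies (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
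An integer $m>1$ that is prime to $p$ and lies in $B$ has the form $tN\pm p^j$ with $t\ge1$ and $0\le j<f$. Hence
\begin{equation}\label{eq:size}
m\ge q-1-q/p\ge q/2-1.
\end{equation}
Suppose that (A) or (B) holds for two elements of $\Omega$, and let $L\ge3$ be the largest prime involved. Then $q>2L^2\geq18$. An exceptional divisor, or a product $\ell\ell'$ in $B$, would be at most $L^2-1$, contrary to \eqref{eq:size}. If $\ell/\ell'$ lies in $B$, then after possibly exchanging the primes, $N$ divides a nonzero integer $\ell\pm p^j\ell'$ with $0\le j\le f/2$. This gives $L\ge\sqrt q-1>\sqrt{q/2}$, again a contradiction.

If $\ell\mid q^n-1$ and $[U(\ell):\langle q\rangle]\le2$, then $\ell-1\mid2n$. So $\Omega$ contains all regular characters when $q>2L(n)^2$. Finally, Erd\H{o}s and Wagstaff \cite[Theorem 2]{EW} proved that the upper density of the integers having a divisor $\ell-1>y$, with $\ell$ prime, tends to $0$ as $y\to\infty$. Apply this to $2n$ and use Proposition \ref{prop:adm}.
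\end{proof}

\subsection{Case $n$ odd or $q$ a square}
In this subsection $n$ is odd or $q$ is a square. Then $\ve_\ell\in X(M)$ for all $\ell\in T$. For $Z\subset T$, let $X_Z$ be the set of $\theta\in X(M)$ that are unramified at the primes of $Z$ and ramified at those of $T\setminus Z$. It contains $\ve_{T\setminus Z}$. By Lemma \ref{lem:lift}, every element of $X_\emptyset$ has a lift in $A$.

Call $\ell\in T$ {\bf rigid} if $\theta_\ell\in\{1,\ve_\ell\}$ for all $\theta\in X(M)$. Equivalently, $H$ contains the squares of the factor $U(\ell^{a_\ell})$, where $\ell^{a_\ell}\|M$. For a set $K$ of rigid primes we therefore have
\begin{equation}\label{eq:H}
H=H_0\times\prod_{\ell\in K}U(\ell^{a_\ell})^2,
\end{equation}
where $H_0$ is the image of $H$ in the remaining factors. Since $H$ is cyclic, the factors in \eqref{eq:H} have pairwise coprime orders.

For $J\subset T$, choose $\tau_J\in U(M)$ that is a nonresidue at each $\ell\in J$ and is $1$ modulo the remaining part of $M$. If $J$ consists of rigid primes, then $\tau_J$ is well defined modulo $H$, and $\theta(\tau_J)=(-1)^{|J\setminus Z|}$ for $\theta\in X_Z$. For $v\in U(M)$ put $J(v)=\{\ell\in T:\ve_\ell(v)=-1\}$.

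\begin{lem}\label{lem:rigid}
Let $Z$ be a set of rigid primes, and suppose that $\theta(v)$ is constant for $\theta\in X_Z$. Then the primes in $J(v)$ are rigid, and $v\in\tau_{J(v)}H$.
\end{lem}

\begin{proof}
Since $X_\emptyset=\ve_ZX_Z$, the value $\theta(v)$ is also constant on $X_\emptyset$. Any $\theta\in X(M)$ can be moved into $X_\emptyset$ by multiplying it by the $\ve_\ell$ at which it is unramified. So if $r\in J(v)$ is not rigid, there is $\theta\in X_\emptyset$ with $\theta_r\ne\ve_r$. Then $\theta\ve_r\in X_\emptyset$ takes the opposite value at $v$, a contradiction. The element $v'=v\tau_{J(v)}^{-1}$ is killed by every $\ve_\ell$ with $\ell\in T$, and $\theta(v')$ is constant on $X_\emptyset$. Hence it is constant on $X(M)$, and $v'\in H$.
\end{proof}

If $\ell\in T$ lies in $B$, write $\ell\equiv s_\ell p^j\pmod N$ with $s_\ell=\pm1$. Define $v_\ell\in U(M)$ by $v_\ell\equiv s_\ell p^{-j}\ell$ modulo $M/\ell^{a_\ell}$ and $v_\ell\equiv1$ modulo $\ell^{a_\ell}$. Then $v_\ell\equiv1\pmod N$. So if $\theta\in X(M)$ is unramified at $\ell$, every lift $\vt$ of $\theta$ satisfies
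\begin{equation}\label{eq:v}
\vt(\ell)=s_\ell\,\theta(v_\ell).
\end{equation}

\begin{prop}\label{prop:K}
Let $\alpha,\beta$ be indistinguishable and inequivalent. There are sets $\emptyset\ne J\subset K$ of rigid primes lying in $B$ such that $|J|$ is even, $\tau_J\in W$, and $\beta$ is equivalent to $\tau_J\alpha$. Moreover $J(v_\ell)\subset K$ and $v_\ell\in\tau_{J(v_\ell)}H$ for every $\ell\in K$.
\end{prop}

\begin{proof}
A lift of $\ve_T$ lies in $A=A'$, so $T\subset T'$, and by symmetry $T=T'$. Every $u\in W$ is killed by $X_\emptyset$. By Lemma \ref{lem:rigid}, $J(u)$ consists of rigid primes and $u\in\tau_{J(u)}H$. This gives $(*)$ for $\alpha$, and likewise for $\beta$, so Proposition \ref{prop:comp} applies.

For odd $n$, case (b) contradicts the first condition in \eqref{eq:ind}. Suppose that (b) holds with $n$ even. Then $q$ is an odd square, and $q>9$ because $d_2\ge4$. Hence $N/2>q/p+1$, so $1+M/2\equiv1+N/2\pmod N$ does not lie in $B$. Lemma \ref{lem:lift}, applied to $1+\vt(1+M/2)$ on the lifts of $\ve_T$, then contradicts (b).

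Thus $\beta=u\alpha$ with $u\in W\setminus H$. Put $J=J(u)$. It is nonempty, and $|J|$ is even because $\ve_T(u)=1$. Define $K_0=J$ and
$$K_{k+1}=\Bigl(\bigcup_{\ell\in K_k}J(v_\ell)\Bigr)\setminus(K_0\cup\dots\cup K_k).$$
The following claim shows inductively that this makes sense, and that $K=\bigcup_kK_k$ has the required properties.

\smallskip
{\it Claim.} Let $Z=\{r_0,\dots,r_k\}$ with $r_i\in K_i$ and $r_{i+1}\in J(v_{r_i})$. Then $r_k$ lies in $B$, and every lift of every $\theta\in X_Z$ takes the value $1$ at $r_k$. Moreover $J(v_{r_k})$ consists of rigid primes, and $v_{r_k}\in\tau_{J(v_{r_k})}H$.
\smallskip

Assume the claim for smaller $k$. Then $Z$ consists of rigid primes. Let $\vt$ be a lift of $\theta\in X_Z$. For $i<k$, \eqref{eq:v} gives
$$\vt(r_i)=s_{r_i}(-1)^{|J(v_{r_i})\setminus Z|}.$$
With $\{r_0,\dots,r_i\}$ in place of $Z$, the right side is $1$ by induction. Among $r_{i+1},\dots,r_k$, only the first lies in $J(v_{r_i})$. Hence $\vt(r_i)=-1$.

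On the other hand $\vt(\tau_J)=(-1)^{|J|-1}=-1$, so no lift of $\theta$ lies in $A$. By Lemma \ref{lem:lift}, $1-\vt(r_k)$ must vanish for all lifts. Therefore $r_k$ lies in $B$, and $\theta(v_{r_k})=s_{r_k}$ for all $\theta\in X_Z$. Lemma \ref{lem:rigid} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Write $\chi=\chi_\alpha$. Here $p$ has odd order modulo $M$, so it is a square modulo every $\ell\in T$.

\underline{Necessity.} Take $J$ and $K$ from Proposition \ref{prop:K}. Condition (1) follows from \eqref{eq:H}. It shows that $\ell\equiv3\pmod4$ for $\ell\in K$, so we may take $\tau_J=u$, which gives (4). Reducing $v_\ell\in\tau_{J(v_\ell)}H$ modulo $M_0$ gives (2).

For (3), put $\theta=\ve_I\ve_{T\setminus K}$, and choose a lift $\vt$ with $\vt(r)\ne1$ for all $r\in R$. Since $\vt(u)=-1$, we have $\vt\notin A$. So $\vt(\ell)=1$ for some $\ell\in K\setminus I$. By \eqref{eq:v} and $J(v_\ell)\subset K$, we get $s_\ell=\ve_I(v_\ell)=\ve_I(s_\ell\ell)$.

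\underline{Sufficiency.} Assume (1)--(4). Since $u\equiv1\pmod N$, the characters $\chi$ and $\chi^u$ agree on $\BF_q^\times$. They are inequivalent, because modulo the order of $\chi$ the element $u$ has order $2$ and $q$ has odd order. Fix $\eta\in\Gamma[N]$, and put $y=\alpha+\eta$ and $\rho=g(uy)/g(y)$. We must prove that $\rho=1$.

{\it Step 1: relations.} Condition (1) gives \eqref{eq:H} by comparing orders, and $\ell\equiv3\pmod4$ for $\ell\in K$. Hence, on $\Gamma[M]$, the function $g$ is unchanged when a component at $\ell\in K$ is multiplied by the square of a unit, or when the component in $\Gamma[M_0]$ is multiplied by $p$. With $k=\prod_{\ell\in K}\ell^{a_\ell-1}$, it follows that $g(y+j/k)=g(y)$ for all $j$, and likewise for $uy$. So \eqref{eq:HD} gives $\rho^k=g(uky)/g(ky)$.

Write $ky=x+\sum_{\ell\in K}\gamma_\ell$, with $x\in\Gamma[M_0]$ and $\gamma_\ell$ of order $\ell$. For $t\in\{0,\pm1\}^K$ put $G(t)=g(x+\sum_\ell t_\ell\gamma_\ell)$. Then $\rho^k=G(t^J)/G(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$ and $t^J$ is obtained from $\mathbf 1$ by changing the signs at $J$.

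Let $V$ be the quotient of $\BC^\times$ by the positive reals and the roots of unity of odd order. It is a $\BZ_{(2)}$-module. Let $\nu=\chi_x|_{\BF_p^\times}$; note that each $\chi_{\gamma_\ell}$ is trivial on $\BF_p^\times$. If $t_\ell=0$, let $t^\pm$ be $t$ with $t_\ell$ replaced by $\pm1$, and define $\varphi_\ell t$ by $(\varphi_\ell t)_r=\ve_r(s_\ell\ell)t_r$. Condition (2) implies $\ell\equiv s_\ell\pmod{p-1}$. Together with (2), formulas \eqref{eq:HD} and \eqref{eq:refl} then give, in $V$,
\begin{equation}\label{eq:G}
\bigl(G(t^+)G(t^-)\bigr)^{(\ell-1)/2}G(t)=\bigl(\nu(s_\ell\ell)\,G(\varphi_\ell t)\bigr)^{s_\ell}\qquad(t_\ell=0).
\end{equation}

{\it Step 2: a particular solution.} We find a solution $G_0$ of \eqref{eq:G} in $V$ that depends only on the support of $t$. By quadratic reciprocity, or trivially if $p=2$, we have $-\ell=z_\ell^2$ for some $z_\ell\in\BF_p^\times$.

If $p\not\equiv1\pmod4$, then $\nu(-\ell)$ has odd order, so $\nu(s_\ell\ell)=\nu(-s_\ell)$ in $V$. A constant $G_0$ with $G_0^2=\nu(-1)$ works, since $G_0^{\ell-s_\ell}=\nu(-s_\ell)$. If $p\equiv1\pmod4$, then $s_\ell\equiv\ell\pmod 4$, so all $s_\ell=-1$. In this case $G_0(t)=\prod_{t_r\ne0}\nu(z_r)$ works, since both sides of \eqref{eq:G} become $\nu(-\ell)^{-1}G_0(t)^{-1}$.

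{\it Step 3: the homogeneous system.} We follow Kubert's treatment of the universal ordinary distribution \cite{Ku}. Let $\CU$ be the $\BZ_{(2)}$-module with generators $[t]$ and relations
$$\tfrac{\ell-1}{2}\bigl([t^+]+[t^-]\bigr)+[t]=s_\ell[\varphi_\ell t]\qquad(t_\ell=0).$$
Then $[t]\mapsto G(t)/G_0(t)$ defines a homomorphism $\CU\to V$. As $(\ell-1)/2$ is odd, the relations express $[t^-]$ through $[t^+]$ and symbols of smaller support. So $\CU$ is generated by the $[t]$ with $t\in\{0,1\}^K$.

For $I\subset K$, direct substitution shows that
$$\Phi_I[t]=\prod_{\ell\in I}t_\ell\prod_{\ell\notin I,\ t_\ell\ne0}\frac{s_\ell\,\ve_I(s_\ell\ell)-1}{\ell-1}$$
respects the relations, and so defines a map $\Phi_I:\CU\to\BQ$. On the indicator vector of $I'\subset K$, it vanishes unless $I\subset I'$, and it equals $1$ if $I=I'$. By this triangularity, an element of $\CU$ killed by every $\Phi_I$ is zero.

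Now $\Phi_I[t^J]=(-1)^{|I\cap J|}\Phi_I[\mathbf 1]$, and (3) says that $\Phi_I[\mathbf 1]=0$ when $|I\cap J|$ is odd. Hence $[t^J]=[\mathbf 1]$, and $\rho^k$ is trivial in $V$. Since $|\rho|=1$ and $k$ is odd, $\rho$ is a root of unity of odd order.

{\it Step 4: conclusion.} An automorphism of $\BQ(\mu_M,\mu_p)$ over $\BQ(\mu_M)$ multiplies $g(y)$ and $g(uy)$ by the same factor, because $\chi_y$ and $\chi_{uy}$ agree on $\BF_p^\times$. So $\rho\in\BQ(\mu_M)$, whence $\rho\in\mu_M$. Since $\sigma_p$ fixes $\rho$, we have $\rho^{p-1}=1$. Therefore $\sigma_u$ fixes $\rho$, and
$$\rho^2=\rho\,\sigma_u(\rho)=g(u^2y)/g(y)=1.$$
As $\rho$ has odd order, $\rho=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
Take $J\subset K$ as in Proposition \ref{prop:K}, so that $|K|\ge2$. Suppose that $nf$ is odd and $K=J=\{\ell,r\}$. Both primes are $3$ modulo $4$, and condition (3) with $I=\{r\}$ and $I=\{\ell\}$ gives $\ve_r(\ell)=\ve_\ell(r)=1$. This contradicts quadratic reciprocity. Hence $|K|\ge k$ in both cases. Also $3\notin T$, since $q$ is a square different from $1$ modulo each prime of $T$. The corollary now follows from \eqref{eq:H} and \eqref{eq:size}.
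\end{proof}

\subsection{$n\times1$ counterexamples}

\begin{exmp}\label{ex:odd}\rm
The $n\times1$ Local Converse Theorem fails for $\GL_{1305}(\BF_5)$. Indeed, $5$ has orders $5,9,29$ modulo $11,19,59$, so a character $\chi$ of order $11\cdot19\cdot59$ is regular for $n=5\cdot 9\cdot 29=1305$. Take $K=\{11,19,59\}$, $J=\{11,19\}$, $M_0=4$ and all $s_\ell=-1$. Conditions (1) and (2) of Theorem \ref{thm:odd} hold. Since
$$\leg{11}{19}=\leg{19}{59}=\leg{59}{11}=1,$$
condition (3) holds for $I=\{11\},\{19\},\{11,59\},\{19,59\}$ with $\ell=59,11,19,11$ respectively.
\end{exmp}

The next examples consist of pure Gauss sums, of the kind evaluated by Evans \cite{Ev}. No admissibility is needed.

\begin{prop}\label{prop:even}
Let $p\ge5$ and $\ell=2p-1$ be primes, with $p$ a primitive root modulo $\ell$. Let $d=1$, or let $d$ be a prime not dividing $p-1$ such that $\gcd(p^d-1,\ell^d-1)>p-1$. Then the $n\times1$ Local Converse Theorem fails for $\GL_n(\BF_p)$ with $n=(\ell-1)d$.
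\end{prop}

\begin{proof}
If $d=1$, put $x=0$. Otherwise $(p^d-1)/(p-1)$ is prime to $p-1$, so the gcd has a prime divisor $r\nmid p-1$; put $x=1/r$. In that case $p$ has order $d$ modulo $r$, and $\ell$ is a power of $p$ modulo $r$. In both cases $\alpha=x+1/\ell$ is regular.

Let $y=x+\eta$ with $\eta\in\Gamma[p-1]$. Then $\ell y=p^iy$ for some $i$, and the elements $y+j/\ell$ with $\ell\nmid j$ are all equivalent. The character $\chi_y$ is the composite of the norm with a character $\chi^0_y$ of $\BF_{p^d}^\times$, so $\chi_y(\ell)=\chi_y^0(-1)^{\ell-1}=1$. By \eqref{eq:HD}, $g(\alpha+\eta)/p^{n/2}$ is an $(\ell-1)$-st root of unity.

We determine it modulo a prime above $\ell$. Let $g_0$ be the analogue of $g$ over $\BF_{p^d}$. The Hasse--Davenport lifting relation gives $g(\alpha+\eta)\equiv g(y)=g_0(y)^{\ell-1}$. Moreover
$$g_0(y)^\ell\equiv\chi_y^0(\ell)^\ell g_0(\ell y)=\chi_y^0(-1)g_0(y),\qquad p^{n/2}\equiv-1.$$
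Hence $g(\alpha+\eta)=-\chi^0_{x+\eta}(-1)p^{n/2}$. This is unchanged when $2/(p-1)$ is added to $\eta$. So $\alpha$ and $\alpha+2/(p-1)$ satisfy \eqref{eq:ind}. They are inequivalent because their orders differ.
\end{proof}

For example, $211$ is a primitive root modulo $421$, so the converse theorem fails for $\GL_{420}(\BF_{211})$. Proving it for $\GL_{420d}(\BF_{211})$ for infinitely many primes $d$ would show that $\gcd(211^d-1,421^d-1)=210$ infinitely often. This is an instance of the problem raised by Ailon and Rudnick \cite{AR}, which to our knowledge is open.

\begin{rmk}\label{rmk:central}\rm
For $f>1$, the gamma factors for a single $\psi$ need not determine the central character. Take $n=N$, $\alpha=1/N^2$ and $\beta=p\alpha$. Since $q^j\equiv1+jN\pmod{N^2}$, every $\alpha+\eta$ is equivalent to $\alpha$, while $\beta$ is not. All the sums $g(\alpha+\eta)$ and $g(\beta+\eta)$ equal $g(\alpha)$, but the first condition in \eqref{eq:ind} fails.
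\end{rmk}

\subsection{Level zero supercuspidal representations}

\begin{thm}
Let $\CF$ be a $p$-adic field with residue field $\BF_q$, and let $\psi_\CF$ be an additive character of $\CF$ that inflates $\psi$ on the ring of integers. Assume that the $n\times1$ Local Converse Theorem holds for $\GL_n(\BF_q)$, as it does under the conditions of Corollaries \ref{cor:all} and \ref{cor:odd}. Let $\Pi_1,\Pi_2$ be irreducible unitarizable level zero supercuspidal representations of $\GL_n(\CF)$. If $\gamma(s,\Pi_1\times\tau,\psi_\CF)=\gamma(s,\Pi_2\times\tau,\psi_\CF)$ for all characters $\tau$ of $\CF^\times$, then $\Pi_1\cong\Pi_2$.
\end{thm}

\begin{proof}
Each $\Pi_i$ is compactly induced from its central character and the inflation of some $\pi_{\chi_i}$. Equality of the $n\times1$ gamma factors implies equality of the central characters \cite[Corollary 2.7]{JNS}. For tamely ramified unitary $\tau$, the gamma factor of $\Pi_i\times\tau$ equals the corresponding gamma factor of $\pi_{\chi_i}$, up to a nonzero constant independent of $i$ \cite[Theorem 3.11]{NZ}. So $\chi_1$ and $\chi_2$ are indistinguishable, and hence equivalent.
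\end{proof}

\appendix
\section{Admissible pairs}\label{app}

We prove Proposition \ref{prop:adm}. Let $r\mid N$ be prime, let $Q$ be the $r$-part of $N$, and put $N'=N/Q$. Let $\kappa$ be the order of the kernel of $B\to U(N')$, and let $o$ be the order of $r$ in $U(N')$ modulo the image of $B$. Then $d_r=\phi(Q)o/\kappa$.

For some $0\le j<f$, the number $N'$ divides the nonzero integers $r^o\mp p^j$ and $r^op^{f-j}\mp1$. Hence $(N'-r^o)(N'-1)\le r^oq$. Since $q=QN'+1$, this gives
\begin{equation}\label{eq:o}
N'\le(Q+1)r^o+1,\qquad\text{while }N'\le r^o+1\text{ if $q$ is prime}.
\end{equation}

Suppose that $\kappa>1$. If $q$ is prime, then $N'\le2$ and $d_r=\phi(Q)/2$. In general, either $N'\le2$ and $\kappa=2f$, or the kernel is generated by one of $\pm p^{f/\kappa}$ and $N'\le q^{1/\kappa}+1$. The function $\kappa(q^{1/\kappa}+1)$ is convex on $[2,\log_2q]$. So for $q>10^4$ we have $\kappa N'\le2(\sqrt q+1)$ in both cases, and
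\begin{equation}\label{eq:kappa}
d_r\ge(1-1/r)(\sqrt q-1)/2.
\end{equation}

Now let $q$ be a prime larger than $79$, or let $q>10^4$. If $q$ is odd and $d_2\le3$, then $\kappa=1$, and \eqref{eq:o} gives $N\le50$, which is false.

Let $t$ be the number of odd primes dividing $N$. If $t=5$, then $N\ge30030$: otherwise $N$ is odd and $q=2^{14}$, but $2^{14}-1=3\cdot43\cdot127$. Thus every $q$ other than $83,211,331$ falls under a row of the following table of lower bounds.
$$\begin{array}{l|l|cccc}
 & N\ge & d_3&d_5&d_7&d_r\ (r\ge11)\\ \hline
q\text{ prime},\ t\le2 & 88 & 8&8&12&10\\
q\text{ prime},\ t=3 & 390 & 10&12&18&18\\
q\text{ prime},\ t=4 & 2310 & 14&16&18&20\\
t\le4 & 10^4 & 14&16&18&20\\
t=5 & 30030 & 16&20&24&24\\
t=6,7 & 255255 & 20&24&30&36\\
t\ge8 & 10^8 & 24&28&6(t-2)&6(t-2)
\end{array}$$
For $\kappa>1$ the bounds follow from $d_r=\phi(Q)/2$ or from \eqref{eq:kappa}. For $\kappa=1$, each numerical entry is checked by inserting in \eqref{eq:o} the finitely many pairs $(Q,o)$ with $\phi(Q)o$ below that entry. For example, in the fifth row $d_3<16$ would give $N\le3(4\cdot3^7+1)=26247$.

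In the last row, suppose that $r\ge7$, $\kappa=1$ and $d_r\le6(t-2)-1$. Then $Q<7(t-2)$ and $r^o\le7^{(r-1)o/6}\le7^{t-2-1/6}$. So \eqref{eq:o} gives $N'\le\frac34(t-2)7^{t-1}$. This is impossible, since $N'$ has $t-1$ odd prime divisors and is therefore at least $4849845\cdot23^{t-8}$.

In every row, the sum of $1/d_r$ over the odd primes $r\mid N$ is less than $1/4$, except possibly in the first row when $15\mid N$. There $N\ge150$, so \eqref{eq:o} gives $d_5\ge12$, and the sum is again less than $1/4$. For $q=83,211,331$ the sums are $\frac1{20}$, $\frac1{24}+\frac1{12}+\frac1{24}$ and $\frac1{40}+\frac1{40}+\frac1{20}$. This proves the first assertion.

Finally let $q\le79$ be a prime other than $2,3,7,11,13,31$, so that $t\le2$. For odd $r$ we have $d_r\le2$ only if $N\in\{6,10,12\}$. If $t=2$ and $N\neq30$, then $d_3\ge4$ and $d_r\ge6$ for $r\ge5$. Hence $\delta<1/2$, which proves the second assertion.

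\end{document}
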